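# On high dimensional generalized linear models with measurement error of unknown distribution: optimal estimation and testing under a Szegő condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse regression when the covariates carry additive errors of unknown distribution. The response may follow any canonical generalized linear model, a log-linear mean model with overdispersion, or the Cox model. From $n$ subjects and $m$ differences of replicate measurements, we estimate an $s$-sparse coefficient vector at the rate $\{s\log p/\min(n,m)\}^{1/2}$, and we prove a matching lower bound. We also construct chi-square tests of linear hypotheses that need no minimal signal condition. The errors need four moments, and the logarithm of their characteristic function must satisfy an integrability condition of Szegő type. Heavy tails, zeros of the characteristic function and dependence between coordinates are allowed. For logistic and Poisson regression, among error laws with polynomial tails and a monotone modulus of the characteristic function, the condition is necessary and sufficient for root-$n$ estimation. The main idea is to regularize deconvolution by an outer function, which stabilizes the estimating equation without biasing it.

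## 1. Introduction

Binary outcomes, counts and survival times are often recorded together with thousands of covariates from an imperfect instrument. The regression of $Y$ on $X\in\mathbb R^p$ is of interest, but only $W=X+U$ is observed. Jiang, Zhou, Liu and Ma (2023) developed estimators and tests for one such problem, in which $Y$ is Poisson and $U$ is normal with known covariance. They left four questions open: other generalized linear models, overdispersion, non-Gaussian errors, and error covariances with many unknown parameters. This paper treats the four together. It also asks which error distributions can be corrected for without a loss in rate.

There are three obstacles.

1) Outside a few special models, no corrected loss is known to be even locally convex.
2) Corrections for general errors divide by a moment generating function, which may not exist, or by a characteristic function, which may vanish. The usual regularizations of this division introduce bias.
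3) An unknown distribution on $\mathbb R^p$ cannot be estimated when $p\gg n$.

For 1), we compare subjects in pairs and obtain an estimating function whose mean points toward the truth from every parameter value. No loss function is needed. For 2), we observe that unbiasedness rests on a single symmetry, and that a suitable analytic frequency filter preserves this symmetry exactly. For 3), our algorithm only ever uses the error distribution along one line at a time.

The filter exists under a weak condition. If $p=1$, the coefficient is bounded by $R$, and $\varphi$ is the characteristic function of $U$, the condition is

$$\int \log|\varphi(\omega)|\,e^{-\pi|\omega|/R}\,d\omega>-\infty. \tag{1}$$

The contributions are as follows. First, we attain the error-free rate $(s\log p/n)^{1/2}$ with an unknown error law, once the number of replicates is of order $n$ (Theorem 1). Second, we obtain valid Wald tests when $s\log(pn)=o(n^{1/2})$ (Theorem 2). Third, we show that the dependence on both sample sizes is optimal (Theorem 3). Fourth, we prove a converse showing that (1), including its constant $\pi$, is sharp (Theorem 4). In particular, there are error laws under which logistic and Poisson regression admit root-$n$ estimation below a critical signal size and not above it.

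Section 2 reviews related work. Section 3 gives the model and the procedures, and Section 4 the theory. Section 5 discusses computation and Section 6 concludes. The proofs are in the appendices.

## 2. Related Works and Notations

High dimensional linear regression with measurement error is well understood, both for estimation (Loh and Wainwright, 2012; Belloni, Rosenbaum and Tsybakov, 2017) and for inference (Belloni, Chernozhukov and Kaul, 2017; Li, Li and Ma, 2021). For nonlinear models, algorithms were proposed by Sørensen, Frigessi and Thoresen (2015), Nghiem and Potgieter (2019) and Byrd and McGee (2019). The consistency results we know for $p\gg n$ and an unspecified covariate distribution concern Poisson regression with normal errors (Jiang and Ma, 2022; Jiang et al., 2023). The latter paper obtains the rate $s^{1/2}(\log p/n)^{1/4}$. Its tests assume $n\gtrsim s^4\log p$ and a minimal signal condition.

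In fixed dimension, the classical tools are conditional scores (Stefanski and Carroll, 1987), corrected scores (Nakamura, 1990) and the integral equations of Tsiatis and Ma (2004). Two other lines of work are closest to ours.

- Huang and Wang (2000, 2001, 2006) treat Cox, logistic and Poisson regression with an unspecified error law. Their equations are exponential in the covariates, so they require exponential moments of the errors. Sinha (2012) treats conditional logistic regression.
- Butucea and Taupin (2008) multiply the criterion by a smooth weight before deconvolving, and obtain sufficient conditions for the parametric rate. Our Gaussian weight follows their idea. They assume a known, nowhere vanishing characteristic function. Schennach (2004) allows an unknown one, which must also not vanish.

Woolsey and Huang (2025) reduce, but in general do not remove, the bias from non-Gaussian errors. To our knowledge, the analytic filter, criterion (1) and its converse are new even for $p=1$.

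We borrow several standard devices:

- pairwise conditioning (Kalbfleisch, 1978; Liang and Qin, 2000);
- adding and subtracting noise, as in data fission (Leiner et al., 2025);
- outer functions (Duren, 1970);
- hard thresholding with robust gradients (Jain, Tewari and Kar, 2014; Liu, Li and Caramanis, 2019);
- debiasing (Zhang and Zhang, 2014), with the extra constraint of Cai, Cai and Guo (2021).

The debiasing direction is computed by the exponential weights form of Blackwell approachability (Cesa-Bianchi and Lugosi, 2006); see also Deshpande et al. (2018). We claim no novelty for these devices.

**Notations.** We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_0$ for the number of nonzero entries, $e_j$ for the coordinate vectors, and $\log_+=\max(\log,0)$. Integrals are over $\mathbb R$ unless otherwise indicated.

## 3. Model, Estimation and Test Statistics

### 3.1 Problem formulation

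We observe $n$ independent copies of $(Y,W)$, where $W=X+U$ and $U$ is independent of $(X,Y)$. The distributions of $X$ and $U$ are unknown. Put $\varphi(t)=Ee^{it^TU}$.

We also observe an independent sample of $m$ copies of $V=U-U'$, where $U'$ is an independent copy of $U$. The difference of two replicate measurements on a subject is such a copy. If the error law is known, $V$ can be simulated and $m=\infty$.

For two independent subjects put $D=X-X'$. We assume that a weight $a\ge0$ and a contrast $\delta\in[-1,1]$ can be computed from $(Y,Y')$, possibly with independent randomization, so that the following holds.

**(M)** Let $\Lambda(\cdot)=E\{a\,1(\delta\in\cdot)\mid X,X'\}$. The measure $e^{-\delta\beta^TD/2}\Lambda(d\delta)$ is symmetric about zero.

This covers the following models.

*Canonical generalized linear models.* Given $X=x$, let $Y$ have density proportional to $e^{y\beta^Tx}$ with respect to an arbitrary, possibly unknown, base measure. The intercept is absorbed in that measure, and $\beta$ is on the natural parameter scale. Take $a=1$ and $\delta=(Y-Y')1(|Y-Y'|\le1)$. Then (M) holds because the density of $(Y,Y')$ is $e^{(y-y')\beta^TD/2}$ times a symmetric function of $(y,y')$.

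*Log-linear means.* Let $Y\ge0$ and $E(Y\mid X)=e^{\beta_0+\beta^TX}$. This includes negative binomial and Poisson random intercept models. Take $a=Y+Y'$. Let $\delta=1$ with probability $Y/a$ and $\delta=-1$ otherwise, with $0/0=0$. Then $\Lambda\{1\}=e^{\beta^TD}\Lambda\{-1\}$, which is (M).

*Cox regression.* Let the hazard be $\lambda_0(t)e^{\beta^TX}$, with censoring independent of the failure time given $X$. Take $a=1$. Let $\delta=1$ if the first subject is seen to fail while the second is at risk, $\delta=-1$ in the reverse case, and $\delta=0$ otherwise. If $S(t\mid x)$ is the probability of being at risk, then
$$\Lambda\{1\}=e^{\beta^TX}\int_0^\infty\lambda_0(t)S(t\mid X)S(t\mid X')\,dt=e^{\beta^TD}\Lambda\{-1\}.$$

### 3.2 General estimation strategy

Put $T=\delta D$. If $e^{t/2}F(t)$ is an even function of $t$, then (M) implies

$$E\{aF(b^TT)\,T\}=E\big[aF(b^TT)\tanh\{(\beta-b)^TT/2\}\,T\big]. \tag{2}$$

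The right side vanishes at $b=\beta$. When $F$ is positive, or close to a positive function, it points from $b$ toward $\beta$. We therefore look for such an $F$ for which the left side can be estimated from noisy data.

Divide the data into $N=\min(\lfloor n/2\rfloor,\lfloor m/5\rfloor)$ independent *units*. Each has two subjects and five error differences $V_1,\dots,V_5$. For each unit define

$$P=W-W'+V_1+V_2,\qquad Z=W-W'-V_1,$$
$$Q=ZZ^T-(V_1-V_2)(V_1-V_2)^T,\qquad \zeta=V_3+V_4+V_5 .$$

Both $P-D$ and $\zeta$ have characteristic function $\Phi=|\varphi|^6$. To *calibrate* on $B$ units at level $L\ge1$ means to compute

$$\eta=(L/B)^{1/3},\qquad \widehat\Phi(t)=B^{-1}\sum_{i=1}^B\cos(t^T\zeta_i),\qquad \widetilde\Phi=\max(\widehat\Phi,0)+\eta .$$

Fix a small constant $\varepsilon>0$, which does not depend on the sample size. For $u\in\mathbb R^p$ let $\ell_u(\omega)=2\log_+\{\varepsilon/\widetilde\Phi(\omega u)\}$, and define the filter

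$$\Theta_u(\omega)=\exp\Big\{-\ell_u(\omega)-i\int\frac{\ell_u(v)-\ell_u(\omega)}{\sinh\pi(\omega-v)}\,dv\Big\}. \tag{3}$$

Its modulus is $\min\{1,\widetilde\Phi(\omega u)^2/\varepsilon^2\}$, so it damps the unstable frequencies. Its phase is chosen to preserve the symmetry behind (2).

Let $g(z)=(2\pi)^{-1/2}e^{z(i-z)/2}$. For a unit not used in the calibration, put $u=\delta b$ and

$$r(b)=\int g(\omega)\Theta_u(\omega)e^{i\omega u^TP}\,\frac{2\widetilde\Phi(\omega u)-\cos(\omega u^T\zeta)}{\widetilde\Phi(\omega u)^2}\,d\omega . \tag{4}$$

This number is real, since changing $\omega$ to $-\omega$ conjugates the integrand. The fraction in (4) estimates $1/\Phi$ with a bias of second order. Our score and information matrix are

$$\psi(b)=a\,\delta\, r(b)Z,\qquad H(b)=a\,\delta^2r(b)Q/2 .$$

### 3.3 The estimator

The estimator uses a sparsity bound $s$, a confidence parameter $\alpha\in(0,1)$, and the constants $R,K,c_0,\eta_0$ of Section 4. Put $\rho=1-c_0/(2K)$. Let $k$ be the smallest integer above $s$ with
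$$(1-c_0/K)\big[1+\{s/(k-s)\}^{1/2}\big]\le\rho .$$
For $j\ge0$ let
$$L_j=\log(4p/\alpha)+j,\qquad B_j=\lfloor(1-\rho)\rho^jN/2\rfloor .$$
Let $j_*$ be the largest $j$ with $L_j\le\eta_0^3B_j$, and $j_*=-1$ if there is none.

Start at $b=0$. For $j=j_*,j_*-1,\dots,0$, do the following.

1. Calibrate on $B_j$ fresh units at level $L_j$.
2. Compute $\psi(b)$ on another $B_j$ fresh units. Split them into $\lceil8L_j\rceil$ equal groups, discarding any remainder. Let $\widehat\Psi$ be the coordinatewise median of the group means.
3. Keep the $k$ entries of $b+\widehat\Psi/K$ that are largest in absolute value, and set the others to zero. Project the result onto the Euclidean ball of radius $R$. This is the new $b$.

The output is $\widehat\beta$. At most $\sum_j2B_j\le N$ units are used.

### 3.4 Test statistics

We test $H_0:A\beta=t$, where $A$ has a fixed number $q$ of orthonormal rows $A_1^T,\dots,A_q^T$. The rows may be dense.

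Split the units into four parts of size $B=\lfloor N/4\rfloor$. Compute $\widehat\beta$ from the first part with $\alpha=1/B$. Calibrate on the second part at level $\log B$. Below, $\psi_i$ and $H_i$ are evaluated at $\widehat\beta$.

The third part gives one direction for each row $A_l$. Let
$$\mathcal A=\{\pm e_1,\dots,\pm e_p,\pm A_1,\dots,\pm A_q\},\qquad \theta=\{\log(pB)/B\}^{1/2}.$$
For $i=1,\dots,B$ in turn:

1. Let $\bar e_i$ be the average of $e\in\mathcal A$ with weights proportional to $\exp\{\theta\sum_{j<i}x_j(e)\}$.
2. Let $w_i=\bar e_i/(c_0\|\bar e_i\|)$, with $w_i=0$ if $\bar e_i=0$.
3. Let $x_i(e)$ be $e^T(A_l-H_iw_i)$ clipped to $[-1/\theta,1/\theta]$.

The average $\bar w$ of the $w_i$ is the $l$th column of a $p\times q$ matrix $M$. From the fourth part compute

$$\widehat t=A\widehat\beta+\frac1B\sum_iM^T\psi_i,\qquad \widehat\Sigma=\frac1B\sum_iM^T\psi_i\psi_i^TM,\qquad T_W=B(\widehat t-t)^T\widehat\Sigma^{-1}(\widehat t-t).$$

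## 4. Theoretical Properties

### 4.1 Conditions

Fix $R>0$, $K\ge1$ and a function $\varpi$ with $\varpi(x)\to0$ as $x\downarrow0$.

**(C1)** $\|\beta\|_0\le s$ and $\|\beta\|\le R$, where $s\ge1$.

**(C2)** For every unit vector $v$,
$$E\{a(v^TT)^2\}\ge1/K,\qquad E\{(1+a)^4(1+|v^TD|)^4\}\le K,\qquad E(v^TV)^4\le K .$$

**(C3)** For every $\|u\|\le R$ and $0<x<1$,
$$\int\log_+\{x/|\varphi(\omega u)|\}\operatorname{sech}(\pi\omega)\,d\omega\le\varpi(x).$$

In Lemma 1 and Theorems 1 and 2, constants depend only on $(R,K,\varpi)$, and also on $q$ for the test.

The first part of (C2) is an eigenvalue condition. Given the second part, it holds when $\operatorname{cov}(X)$ has eigenvalues bounded away from zero, $E(\beta^TX)^2$ is bounded, and $E(a\delta^2\mid X,X')$ is bounded below on bounded ranges of the two linear predictors. Condition (C3) is the multivariate form of (1).

**Proposition 1.** *Condition (C3) holds, with $\varpi$ depending only on $(R,K)$, in each of these cases:*

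*(a) $Ee^{u^T(U-EU)}\le K$ for all $\|u\|\le2R$;*

*(b) $\|\operatorname{cov}(U)\|\le K$, and $U$ is infinitely divisible or a mixture of centered normal laws.*

*If two independent vectors satisfy (C3), their sum satisfies it with $2\varpi(x^{1/2})$. For $p=1$, (C3) holds for some $\varpi$ if and only if (1) holds.*

Case (a) includes all sub-Gaussian error vectors, such as uniform and discrete ones. Case (b) includes multivariate $t$ and Laplace errors, and independent lognormal or Pareto coordinates.

### 4.2 Consistency

The following lemma takes the place of convexity. It holds on the whole ball, not only near $\beta$.

**Lemma 1.** *Assume (M) and (C1)–(C3). There are constants $\varepsilon,c_0\in(0,1)$, $\eta_0\in(0,1/4]$ and $C$ with the following property. Fix $\|b\|\le R$, put $\Delta=\beta-b$, and calibrate at level $L$ with $\eta\le\eta_0$. With probability at least $1-e^{-L}$, the following statements hold conditionally on the calibration.*

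*(a) $\|E\psi(b)-\Gamma_*\Delta\|\le C\eta^2$ for a symmetric matrix $\Gamma_*$ with eigenvalues in $[c_0,K]$.*

*(b) $\Gamma=EH(b)$ has eigenvalues in $[c_0,C]$, and $\|E\psi(b)-\Gamma\Delta\|\le C(\|\Delta\|^2+\eta^2)$.*

*(c) For unit vectors $v,w$, we have $E\{v^T\psi(b)\}^2\ge1/C$, $E\{v^T\psi(b)\}^4\le C$ and $E\{v^TH(b)w\}^2\le C$.*

**Theorem 1.** *Assume (M) and (C1)–(C3). For all $p$ and $N\ge1$, with probability at least $1-\alpha$,*
$$\|\widehat\beta-\beta\|\le C\Big\{\frac{s\log(4p/\alpha)}{\min(n,m)}\Big\}^{1/2},\qquad \|\widehat\beta-\beta\|_1\le Cs\Big\{\frac{\log(4p/\alpha)}{\min(n,m)}\Big\}^{1/2}.$$

Consistency thus needs only $m\gg s\log p$ replicates, although the error covariance alone has of order $p^2$ unknown entries.

### 4.3 Asymptotic distribution of the test statistic

**Theorem 2.** *Consider any sequence of models satisfying (M) and (C1)–(C3) with fixed $(R,K,\varpi)$. Suppose $N\to\infty$ and $s\log(pN)=o(N^{1/2})$. Then*
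$$B^{1/2}\widehat\Sigma^{-1/2}(\widehat t-A\beta)\to N(0,I_q)$$
*in distribution. With probability tending to one, the eigenvalues of $\widehat\Sigma$ lie between two positive constants. Consequently $T_W\to\chi^2_q$ in distribution under $H_0$, and $T_W\to\infty$ in probability if $N^{1/2}\|A\beta-t\|\to\infty$.*

There is no minimal signal condition and no sparsity condition on $\Gamma^{-1}$. When $m\gtrsim n$ and $p$ is at least a power of $n$, the sparsity requirement is $s\log p=o(n^{1/2})$. This is the threshold for root-$n$ confidence intervals in linear regression without measurement error (Cai and Guo, 2017).

### 4.4 Optimality

In this subsection the model is logistic or Poisson regression with zero intercept, with $(a,\delta)$ as in the first example of Section 3.1. Infima are over all estimators.

**Theorem 3.** *Let $R=2$. There are $K$, $\varpi$ and $c>0$ such that, for $2\le s\le p/4$,*
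$$\inf_{\widetilde\beta}\sup\operatorname{pr}\Big[\|\widetilde\beta-\beta\|^2\ge c\min\Big\{1,\frac{s\log(p/s)}{\min(n,m)}\Big\}\Big]\ge c .$$
*The supremum is over models satisfying (C1)–(C3) with normal $X$ and $U$.*

This matches Theorem 1 when $s\le p^\gamma$ for a fixed $\gamma<1$.

We next show that the condition on the error law is needed. Put $\varphi_h^*(\omega)=\sup_{|v-\omega|\le h}|\varphi(v)|$. Let $f$ be the standard normal density, and let $\mathcal F$ be the set of densities between $f/2$ and $3f/2$.

**Theorem 4.** *Let $p=1$ and let the law of $U$ be known. Assume that, for some $c>0$ and $0<d<8$,*
$$EU^4<\infty,\qquad \operatorname{pr}(u\le U\le u+1)\ge c(1+|u|)^{-d}\quad\text{for all }u. \tag{5}$$
*Suppose that $\int\log\varphi_h^*(\omega)\,e^{-\pi|\omega|/R}d\omega=-\infty$ for some $h>0$. Then, for every $x>0$,*
$$\liminf_{n\to\infty}\ \inf_{\widetilde\beta}\ \sup_{|\beta|\le R,\ f_X\in\mathcal F}\operatorname{pr}\big(n^{1/2}|\widetilde\beta-\beta|\ge x\big)\ge\tfrac12 .$$

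**Corollary 1.** *Suppose (5) holds and $|\varphi|$ is nonincreasing on $[0,\infty)$. Root-$n$ estimation, uniformly over $|\beta|\le R$ and $f_X\in\mathcal F$, is possible if and only if (1) holds. For every $\kappa>0$, there is such an error law for which it is possible exactly when $R<\pi/\kappa$.*

Arbitrarily rare outliers are enough to produce the tail bound in (5). Take any $U$ with four moments, and add an independent $t_5$ variable with small probability $\gamma$. Then (5) holds with $d=6$. The characteristic function is multiplied by a factor in $[1-\gamma,1]$, so the convergence of the integrals in (1) and Theorem 4 is unaffected.

## 5. Numerical Implementation

Neither procedure solves an optimization problem or needs a good starting value. Each unit is used once, and $H$ has rank at most two. The cost is therefore $O(Np)$ arithmetic operations plus at most $N$ evaluations of (4). Each evaluation is a double integral that involves only scalar projections of the data, whatever the value of $p$.

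The tuning constants depend on $(R,K,\varpi)$. The values supplied by the proofs are conservative and deteriorate quickly as $R$ or $K$ grows. We report no numerical experiments.

## 6. Conclusion and discussion

For models satisfying (M), a replicate sample of comparable size removes the effect of measurement error on the rates of estimation and testing. This holds for unknown, dependent and heavy-tailed errors. For the error laws in Corollary 1, a logarithmic integral marks the exact limit of root-$n$ estimation.

Several questions remain. The converse assumes (5) and uses $\varphi_h^*$, so it does not classify every error law. The procedures need an upper bound on the sparsity, and we make no claim of semiparametric efficiency. Errors that depend on $(X,Y)$, and links outside (M), are not covered.

## Appendix A. The filter and the score

### A.1 The analytic filter

Let $F_0(t)=\int g(\omega)e^{i\omega t}d\omega=\exp\{-(t+1/2)^2/2\}$. On the real line, $|g|$ is the standard normal density.

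**Lemma A.1.** *Let $\ell\ge0$ be even, bounded and Lipschitz, and define $\Theta$ from $\ell$ by (3). Put*
$$J=\int\ell(\omega)\operatorname{sech}(\pi\omega)\,d\omega,\qquad F(t)=\int g(\omega)\Theta(\omega)e^{i\omega t}d\omega .$$
*Then $F$ is real, $|F|\le1$, $e^{t/2}F(t)$ is even, and $\sup|F-F_0|\le3J^{1/2}$.*

*Proof.* The first two claims follow from $\Theta(-\omega)=\overline{\Theta(\omega)}$ and $|\Theta|\le1$.

For $z=x+iy$ with $0<y<1$, let $\sigma(z)=\operatorname{sech}\pi(z-i/2)=i/\sinh\pi z$. Then
$$\operatorname{Re}\sigma(z)=\frac{\cosh\pi x\,\sin\pi y}{|\sinh\pi z|^2}>0,\qquad |\sigma(z)|\le\frac1{|\sinh\pi x|},\qquad\sigma(i-z)=\sigma(z).$$
Shifting the contour to $y=1/2$ gives $\int\sigma(z-v)\,dv=1$. Hence
$$\widetilde\ell(z)=\int\ell(v)\sigma(z-v)\,dv=\ell(x)+\int\{\ell(v)-\ell(x)\}\sigma(z-v)\,dv$$
is analytic, has nonnegative real part, and satisfies $\widetilde\ell(i-z)=\widetilde\ell(z)$. Since $\ell$ is Lipschitz, dominated convergence in the last expression extends it continuously to the closed strip.

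On the real line $e^{-\widetilde\ell}$ equals (3), so we denote it by $\Theta$ on the whole strip. We have $|\Theta|\le1$ and $\Theta(i/2)=e^{-J}$.

Both $g$ and $\Theta$ are invariant under $z\mapsto i-z$, and $g$ has Gaussian decay in the strip. Shifting the contour to $\mathbb R+i$ therefore gives
$$F(t)=e^{-t}\int g(-\omega)\Theta(-\omega)e^{i\omega t}d\omega=e^{-t}F(-t).$$
This is the claimed symmetry.

Next integrate $\Theta(z)/\cosh\pi z$ around the strip. The two boundary lines contribute equally, and the only pole is at $i/2$. The residue theorem gives $\int\Theta(\omega)\operatorname{sech}(\pi\omega)\,d\omega=e^{-J}$. Thus
$$\int|1-\Theta(\omega)|^2\operatorname{sech}(\pi\omega)\,d\omega\le2-2e^{-J}\le2J .$$
Finally, $\int|g(\omega)|^2\cosh(\pi\omega)\,d\omega=e^{\pi^2/4}/(2\pi^{1/2})<4$. The Cauchy–Schwarz inequality gives $|F-F_0|\le\int|g||1-\Theta|\le3J^{1/2}$. ∎

The lemma applies to each $\ell_u$. We write $J_u$ and $F_u$ for the resulting $J$ and $F$. Since $\widetilde\Phi$ is even, $F_{-u}=F_u$.

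### A.2 Calibration

**Lemma A.2.** *Assume (C2) and (C3). For every $J_*>0$ there are $\varepsilon,\eta_0>0$ such that the following holds. Fix $\|b\|\le R$ and let $\eta\le\eta_0$. With probability at least $1-e^{-L}$, for all $u=\delta b$ with $|\delta|\le1$,*
$$J_u\le J_*,\qquad\int|g(\omega)|\{\widetilde\Phi(\omega u)-\Phi(\omega u)\}^2d\omega\le C\eta^2 .$$

*Proof.* Let $\omega_0=\eta^{-1/4}$ and $S=\sup_{|\tau|\le\omega_0}|\widehat\Phi(\tau b)-\Phi(\tau b)|$. Symmetrization and the contraction inequality, applied to the 1-Lipschitz function $\cos x-1$, give
$$ES\le4\omega_0\{E(b^T\zeta)^2/B\}^{1/2}.$$
By the bounded differences inequality, $S\le ES+(2L/B)^{1/2}$ with probability at least $1-e^{-L}$. Since $(L/B)^{1/2}=\eta^{3/2}$, on this event $S\le C\eta^{5/4}\le\eta$ if $\eta_0$ is small.

Then $\Phi\le\widetilde\Phi\le\Phi+2\eta$ at all points $\omega u$ with $|\omega|\le\omega_0$. Also $\eta\le\widetilde\Phi\le2$ everywhere. The second claim follows from the Gaussian tail of $|g|$. For the first, $\Phi=|\varphi|^6$ gives
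$$J_u\le12\,\varpi(\varepsilon^{1/6})+C\log(1/\eta)\,e^{-\pi\omega_0}.$$
Choose $\varepsilon$ first and then $\eta_0$. ∎

### A.3 Proof of Lemma 1

Let $h(x)=\tanh(x/2)/x$, with $h(0)=1/2$. This function is positive, decreases in $|x|$, and satisfies $|h(x)-1/2|\le|x|$. Define
$$x_0=10^{1/2}KR,\qquad c_0=F_0(x_0)h(x_0)/(6K),\qquad J_*=\{c_0/(3K)\}^2 .$$
Apply Lemma A.2, and condition on a calibration for which its conclusions hold. Write $F=F_{\delta b}(b^TT)$.

*Step 1: removing the noise.* Let $V_0=U-U'$ be the error difference of the two subjects, and let $\xi=V_0+V_1+V_2$. Then $P=D+\xi$ and $Z=D+V_0-V_1$. The vectors $V_0,V_1,V_2$ are independent of $(a,\delta,D,\zeta)$ and are exchangeable given $\xi$. Therefore
$$E(Z\mid a,\delta,D,\xi,\zeta)=D,\qquad E(Q\mid a,\delta,D,\xi,\zeta)=DD^T .$$
The number $r=r(b)$ is a function of these conditioning variables. With $\bar F=E(r\mid a,\delta,D)$, it follows that
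$$E(\psi\mid a,\delta,D)=a\bar FT,\qquad E(H\mid a,\delta,D)=a\bar FTT^T/2. \tag{6}$$
Averaging (4) over the independent vectors $\xi$ and $\zeta$ produces the factor
$$\Phi(2\widetilde\Phi-\Phi)/\widetilde\Phi^2=1-(\widetilde\Phi-\Phi)^2/\widetilde\Phi^2 .$$
Since $|\Theta_u|\le\widetilde\Phi^2/\varepsilon^2$, Lemma A.2 and (4) give
$$|\bar F-F|\le C\eta^2,\qquad|r|\le5/\varepsilon^2. \tag{7}$$

*Step 2: identity (2).* Condition on $X,X'$ and put $x=\Delta^TD$. By (M), Lemma A.1 and $F_{-u}=F_u$, the signed measure
$$\mu(d\delta)=e^{\delta b^TD/2}F_{\delta b}(\delta b^TD)\,e^{-\delta\beta^TD/2}\Lambda(d\delta)$$
is symmetric. Moreover $F\,\Lambda(d\delta)=e^{\delta x/2}\mu(d\delta)$. By symmetry,
$$\int\delta e^{\delta x/2}d\mu=\int\delta\sinh(\delta x/2)\,d\mu=\int\delta\tanh(\delta x/2)e^{\delta x/2}d\mu .$$
Multiplying by $D$ and taking expectations yields
$$E(aFT)=\Gamma_*\Delta,\qquad\Gamma_*=E\{aF\,h(\Delta^TT)\,TT^T\}.$$
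By (6), (7) and (C2), $\|E\psi-\Gamma_*\Delta\|\le C\eta^2$.

*Step 3: eigenvalues.* Let $\mathcal E=\{|b^TT|\le x_0,\ |\Delta^TT|\le x_0\}$, and let $v$ be a unit vector. Since $\|b\|\le R$ and $\|\Delta\|\le2R$,
$$E\{a(v^TT)^21_{\mathcal E^c}\}\le x_0^{-2}E\big[a(v^TT)^2\{(b^TT)^2+(\Delta^TT)^2\}\big]\le\frac{5KR^2}{x_0^2}=\frac1{2K}.$$
Hence $E\{a(v^TT)^21_{\mathcal E}\}\ge1/(2K)$. Lemma A.1 gives $F\ge F_0(b^TT)-3J_*^{1/2}$, so
$$v^T\Gamma_*v\ge F_0(x_0)h(x_0)/(2K)-3KJ_*^{1/2}=2c_0 .$$
Also $\|\Gamma_*\|\le K$, because $|F|\le1$. This proves (a).

The same bounds hold for $\Gamma_0=E(aFTT^T)/2$. Furthermore $\|\Gamma-\Gamma_0\|\le C\eta^2$ by (6) and (7), and $\|\Gamma_*-\Gamma_0\|\le K\|\Delta\|$ by (C2). After decreasing $\eta_0$, we obtain (b).

The upper bounds in (c) follow from (7) and (C2). For the lower bound, (6) gives
$$2c_0\le2v^T\Gamma v=E\{(v^T\psi)(v^TT)\}\le\{K\,E(v^T\psi)^2\}^{1/2}.\qquad∎$$

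## Appendix B. Proofs of the remaining results in Section 4

We use one classical fact (Duren, 1970, Chapter 2, transferred by a conformal map). Let $\Upsilon\not\equiv0$ be bounded and continuous on $0\le\operatorname{Im}z\le w$, and analytic inside. Then $\log|\Upsilon|$ is integrable for harmonic measure at $iw/2$, and its integral is at least $\log|\Upsilon(iw/2)|$. This measure has density $(2w)^{-1}\operatorname{sech}(\pi\omega/w)$ on each boundary line.

### B.1 Proof of Proposition 1

(a) For $\|u\|\le R$ put $\Upsilon(z)=Ee^{izu^T(U-EU)}$. This function is bounded by $K$ on $|\operatorname{Im}z|\le2$ and analytic inside. It satisfies $\Upsilon(0)=1$, and $\Upsilon(i)\ge1$ by Jensen's inequality. The classical fact with $w=2$ gives
$$\int\log(1/|\Upsilon(\omega)|)\operatorname{sech}(\pi\omega/2)\,d\omega\le2\log K .$$
So the range $|\omega|>\omega_0$ contributes at most $Ce^{-\pi\omega_0/2}$ to the integral in (C3).

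For fixed $\omega_0$, the integrals $\int_{-\omega_0}^{\omega_0}\log^2|\Upsilon|$ are bounded uniformly over all such $\Upsilon$. Indeed, by Montel's theorem any sequence has a subsequence converging locally uniformly to a function equal to one at zero. By Hurwitz's theorem, along that subsequence $|\Upsilon|$ is bounded below on $[-\omega_0,\omega_0]$ by a fixed constant times the modulus of a monic polynomial of fixed degree with bounded roots. The integrals are therefore bounded along it.

Now use $\log_+(x/|\Upsilon|)\le\log^2|\Upsilon|/\log(1/x)$. Let $x\to0$ and then $\omega_0\to\infty$.

(b) In both cases $|\varphi(t)|\ge\exp\{-t^T\operatorname{cov}(U)t/2\}$, which implies (C3). For infinitely divisible laws, this bound follows from the Lévy–Khintchine formula and $1-\cos x\le x^2/2$. For normal mixtures, it follows from Jensen's inequality.

The claim on sums follows from $\log_+\{x/(yz)\}\le\log_+(x^{1/2}/y)+\log_+(x^{1/2}/z)$.

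Let $p=1$. Taking $u=R$ in (C3) gives (1). Conversely, substitute $v=\omega u$ in (C3) for $u\ne0$. Choose $v_0>0$ so that $|\varphi|\ge1/2$ on $[-v_0,v_0]$. For $x<1/2$ only $|v|\ge v_0$ contributes. On that range, $|u|^{-1}\operatorname{sech}(\pi v/u)\le Ce^{-\pi|v|/R}$ uniformly in $0<|u|\le R$. Thus (1) implies (C3) by dominated convergence. ∎

### B.2 Proof of Theorem 1

Consider step $j$ and condition on the earlier steps, so that $b$ is fixed. The conclusions of Lemma 1 hold except with probability $e^{-L_j}$.

Fix a coordinate. By Chebyshev's inequality, each group mean is within $C(L_j/B_j)^{1/2}$ of its expectation with probability at least $3/4$. By Hoeffding's inequality, so is the median, except with probability $e^{-L_j}$. Since $\eta^2\le(L_j/B_j)^{1/2}$, we obtain
$$\|\widehat\Psi-\Gamma_*(\beta-b)\|_\infty\le C(L_j/B_j)^{1/2}$$
except with probability $(p+1)e^{-L_j}$. These probabilities sum over $j$ to less than $\alpha$.

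Let $z=b+\widehat\Psi/K$, let $G$ be the set of retained indices, and let $S$ be the support of $\beta$. Since $\|I-\Gamma_*/K\|\le1-c_0/K$,
$$\|(z-\beta)_{G\cup S}\|\le(1-c_0/K)\|b-\beta\|+C(kL_j/B_j)^{1/2}.$$
If $S\setminus G$ is nonempty, then $G\setminus S$ has at least $k-s$ indices. At each of them $\beta$ vanishes, and $|z|$ is at least as large as anywhere on $S\setminus G$. Hence
$$\|z_{S\setminus G}\|^2\le\frac{s}{k-s}\|(z-\beta)_{G\cup S}\|^2 .$$
Also $\|z_G-\beta\|\le\|(z-\beta)_{G\cup S}\|+\|z_{S\setminus G}\|$, and the projection does not increase the distance to $\beta$. As $k\le Cs$, the new iterate satisfies
$$\|b_{\rm new}-\beta\|\le\rho\|b-\beta\|+C(sL_j/B_j)^{1/2}.$$
Iterating, and using $B_j\ge(1-\rho)\rho^jN/4$ for $j\le j_*$, we get
$$\|\widehat\beta-\beta\|\le\rho^{j_*+1}R+C(sL_0/N)^{1/2}\sum_{j\ge0}\rho^{j/2}(1+j)^{1/2}.$$
For $j=j_*+1$, the definition of $j_*$ gives $\rho^jN\le CL_j$. Therefore
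$$\rho^j\le\rho^{j/2}(CL_j/N)^{1/2}\le C(L_0/N)^{1/2}.$$
This proves the first bound. The second follows because $\|\widehat\beta-\beta\|_0\le k+s$. ∎

### B.3 Proof of Theorem 2

Condition on the first two parts of the sample. For large $B$, with probability at least $1-2/B$, the conclusions of Theorem 1 hold and those of Lemma 1 hold at $b=\widehat\beta$. We work on this event. Put $\Delta=\beta-\widehat\beta$, so that $\|\Delta\|^2\le Cs\theta^2$ and $\|\Delta\|_1\le Cs\theta$.

*The directions.* Fix $l$ and put $y_i(e)=e^T(A_l-\Gamma w_i)$. Let $E_i$ denote expectation given the units before $i$. Clipping changes a number $x$ by at most $\theta x^2$. Lemma 1(c) therefore gives
$$|E_ix_i(e)-y_i(e)|\le C\theta,\qquad E_ix_i(e)^2\le C .$$
Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$E_i\exp\{\pm\theta x_i(e)\}\le1\pm\theta y_i(e)+C\theta^2. \tag{8}$$
Under the weights at step $i$, the average of $y_i(e)$ is
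$$\bar e_i^TA_l-\bar e_i^T\Gamma w_i\le\|\bar e_i\|-\|\bar e_i\|=0 .$$
Using this with the plus sign in (8), and iterating, gives
$$E\sum_{e}\exp\Big\{\theta\sum_ix_i(e)\Big\}\le|\mathcal A|e^{CB\theta^2}.$$
The minus sign in (8) gives the same bound with $y_i-x_i$ in place of $x_i$. Apply Jensen's inequality to each bound and add the results:
$$E\max_{e\in\mathcal A}e^T(A_l-\Gamma\bar w)\le\frac{2\log|\mathcal A|}{B\theta}+C\theta\le C\theta .$$
Hence the largest absolute entries of $M^T\Gamma-A$ and of $A\Gamma M-I_q$ are $O_p(\theta)$.

*The linear form.* By Lemma 1(b),
$$\widehat t-A\beta=\frac1B\sum_iM^T(\psi_i-E\psi)+(M^T\Gamma-A)\Delta+O(\|\Delta\|^2+\eta^2).$$
The last two terms are $O_p\{s\theta^2+(\log B/B)^{2/3}\}=o_p(B^{-1/2})$.

*The limit.* The columns of $M$ have norm at most $1/c_0$. Since $A\Gamma M=I_q+o_p(1)$ and $\|A\Gamma\|\le C$, the smallest singular value of $M$ is bounded below with probability tending to one.

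Condition also on the third part. By Lemma 1(c) and $\|E\psi\|\to0$, the covariance $\Sigma$ of $M^T\psi$ has eigenvalues between two positive constants. The fourth moments of $M^T\psi$ are bounded. Lyapunov's theorem gives the normal limit with $\Sigma$ in place of $\widehat\Sigma$, and Chebyshev's inequality gives $\widehat\Sigma-\Sigma=o_p(1)$. Averaging over the first three parts completes the proof. ∎

### B.4 Proof of Theorem 3

Let $0<\tau\le1/4$. The sparse Varshamov–Gilbert lemma (Massart, 2007, Lemma 4.10) gives at least $\exp\{cs\log(p/s)\}$ vectors $v\perp e_1$ that are $(s-1)$-sparse, have norm $\tau$, and are $c\tau$ apart. We add $v=0$ as a reference point.

*The case $n\le m$.* Take $X,U\sim N(0,I)$ and $\beta=v$. Even if $X$ is observed, the Kullback–Leibler divergence from the reference model is at most $Cn\tau^2$.

*The case $m<n$.* Take
$$\beta=e_1+v,\qquad\Sigma_v=I-e_1v^T-ve_1^T+\|v\|^2e_1e_1^T,$$
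with $X\sim N(0,\Sigma_v)$ and $U\sim N(0,2I-\Sigma_v)$. Then $\Sigma_v\beta=e_1$, $\beta^T\Sigma_v\beta=1$ and $\operatorname{cov}(W)=2I$. So the law of $(\beta^TX,W)$, and hence that of $(Y,W)$, does not depend on $v$. The error sample contributes a divergence of at most $Cm\|\Sigma_v-I\|_F^2\le Cm\tau^2$, where $\|\cdot\|_F$ is the Frobenius norm.

In both cases the covariances of $X$ and $U$ have eigenvalues in $[1/2,3/2]$. Thus (C1)–(C3) hold with fixed $K$ and $\varpi$. Take $\tau^2$ to be a small multiple of $\min\{1,s\log(p/s)/\min(n,m)\}$, and apply Theorem 2.5 of Tsybakov (2009). ∎

### B.5 Proof of Theorem 4

Work at $\beta=R$ and $f_X=f$. Then $\operatorname{pr}(Y=y\mid X=x)$ is proportional to $c_ye^{yRx}$. Here $c_y=1$ on $\{0,1\}$ in the logistic model, and $c_y=1/y!$ on $\{0,1,\dots\}$ in the Poisson model.

*Step 1: unbiased estimating functions are trivial.* Let $G_Y(W)$ be square integrable with $E\{G_Y(W)\mid X\}=0$, and put $\bar G_y(x)=EG_y(x+U)$. We claim that $\bar G_y=0$ almost everywhere, for every $y$.

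Let $\|\cdot\|_\pm$ be the norms of $L^2\{(1+|w|)^{\pm d}dw\}$. Restricting to $X\in[0,1]$ and using (5) shows that the density of $(Y,W)$ is at least $c\,c_y(1+|w|)^{-d}$. Hence $\sum_yc_y\|G_y\|_-^2<\infty$.

Translation by $u$ has norm at most $(1+|u|)^{d/2}$ on this space. By Minkowski's inequality, $\|\bar G_y\|_-\le C\|G_y\|_-$. Since $\sum_y c_y<\infty$, we get $\sum_yc_y\|\bar G_y\|_-<\infty$.

Suppose the claim fails, and let $j$ be the smallest index with $\bar G_j\ne0$. Unbiasedness says that $\sum_yc_ye^{yRx}\bar G_y(x)=0$ almost everywhere. For $x\le0$ this gives
$$c_je^{-Rx}|\bar G_j(x)|\le\sum_{y>j}c_y|\bar G_y(x)|.$$
Therefore $\|(1+e^{-Rx})\bar G_j\|_-<\infty$.

Let $\chi\neq0$ be a Schwartz function whose Fourier transform is supported in $[-h,h]$. The function
$$\Upsilon(z)=\int\chi(x)\bar G_j(x)e^{izx}dx$$
is bounded and continuous on $0\le\operatorname{Im}z\le R$, and analytic inside. For real $\omega$, Fubini's theorem gives
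$$\Upsilon(\omega)=\int G_j(w)\chi_\omega(w)\,dw,\qquad\chi_\omega(w)=E\{\chi(w-U)e^{i\omega(w-U)}\}.$$
By Plancherel's theorem, $\int|\chi_\omega|^2\le C\varphi_h^*(\omega)^2$. By Minkowski's inequality and $EU^4<\infty$, we have $\int|\chi_\omega(w)|^2(1+|w|)^8dw\le C$. Hölder's inequality now yields
$$|\Upsilon(\omega)|\le\|G_j\|_-\|\chi_\omega\|_+\le C\varphi_h^*(\omega)^{1-d/8}.$$
By hypothesis, $\log|\Upsilon|$ is therefore not integrable for harmonic measure. The classical fact forces $\Upsilon\equiv0$, so $\chi\bar G_j=0$. As $\chi$ is entire, its zeros are isolated. Hence $\bar G_j=0$, a contradiction.

*Step 2: the information is zero.* Let $S=X\{Y-E(Y\mid X)\}$ be the complete-data score. Let $\mathcal T$ consist of the variables $E\{\nu(X)\mid Y,W\}$, where $\nu$ is bounded and $E\nu(X)=0$.

If $G_Y(W)$ has mean zero and is orthogonal to $\mathcal T$, then $E\{G_Y(W)\mid X\}=0$. By Step 1,
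$$E\{G_Y(W)S\}=E\{\bar G_Y(X)S\}=0 .$$
So $E(S\mid Y,W)$ lies in the closure of $\mathcal T$. We can therefore choose $\nu$ to make
$$\mathcal I=E\big(\big[E\{\nu(X)-S\mid Y,W\}\big]^2\big)$$
arbitrarily small.

*Step 3: two points.* For small $t\ge0$, consider $\beta_t=R-t$ and $f_t=f(1+t\nu)\in\mathcal F$. For the complete data, this path is differentiable in quadratic mean with score $\nu(X)-S$. Passing to a statistic preserves this property and replaces the score by its conditional expectation (van der Vaart, 1998, Lemma 25.34). The densities $p_t$ of $(Y,W)$ thus satisfy
$$\int(p_t^{1/2}-p_0^{1/2})^2=t^2\mathcal I/4+o(t^2).$$
Take $t=2x/n^{1/2}$. The total variation distance between the two sample laws is at most $x\mathcal I^{1/2}+o(1)$. The error sample has the same law under both. Under one of the two laws, any estimator therefore errs by at least $t/2$ with probability at least $(1-x\mathcal I^{1/2})/2-o(1)$. Let $\mathcal I\to0$. ∎

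### B.6 Proof of Corollary 1

Condition (C2) holds uniformly over $|\beta|\le R$ and $f_X\in\mathcal F$. Sufficiency of (1) then follows from Proposition 1 and Theorem 1. By monotonicity, $\varphi_h^*(\omega)=|\varphi(|\omega|-h)|$ for $|\omega|\ge h$. So Theorem 4 gives necessity.

For the last claim, let $U_0$ have density proportional to $\{\sin(u/6)/u\}^6$. Its characteristic function $\varphi_0$ is a normalized sixfold convolution of uniform densities. It is supported in $[-1,1]$, is nonincreasing on $[0,1]$, and is at least $c(1-\omega)^5$ there.

Let $\Xi\ge1$ be independent of $U_0$, with $\operatorname{pr}(\Xi>x)=\exp(e^\kappa-e^{\kappa x})$ for $x\ge1$. Put $U=U_0/\Xi$. Then $EU^4<\infty$, and restricting to $\Xi\le2$ gives (5) with $d=6$. The function $\varphi(\omega)=E\varphi_0(\omega/\Xi)$ is nonincreasing for $\omega\ge0$, and
$$c(1+\omega)^{-5}\operatorname{pr}(\Xi>\omega+1)\le\varphi(\omega)\le\operatorname{pr}(\Xi>\omega).$$
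So $-\log\varphi(\omega)$ is of exact order $e^{\kappa\omega}$ as $\omega\to\infty$, and (1) holds if and only if $R<\pi/\kappa$. ∎
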